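\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Me}{\mathcal M^{\mathsf{erg}}_G(X)}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[Exact decomposition of orbits into ergodic tiles]{Exact decomposition of orbits of an amenable group into tiles approximating ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

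\begin{abstract}
Let a countable amenable group $G$ act on a compact metric space $X$, and fix a neighbourhood of the set of ergodic measures. Given $x\in X$, call a finite set $F\subset G$ ``ergodic'' if the empirical measure of $x$ along $F$ lies in that neighbourhood. Downarowicz and Wi\k{e}cek proved that, for every $x$, disjoint ergodic F{\o}lner tiles of finitely many shapes cover $G$ up to a set of upper Banach density $\varepsilon$. We remove the exceptional set, for an arbitrary neighbourhood: $G$ is partitioned exactly into ergodic sets, each an $\varepsilon$-enlargement of an ergodic tile from a prescribed sequence of tilings. For the $\rho$-neighbourhood and $\varepsilon\le\rho$, we show that $O(\rho^{-2}\log(2/\varepsilon))$ members of a congruent sequence of tilings suffice, whatever the group and the action, and that this order is optimal.

The second half of the paper concerns finitely generated groups and tiles connected in the Cayley graph. For $G=\Z$ these are intervals, and an exceptional set is known to be unavoidable. We prove that all orbits of all actions of an infinite, finitely generated amenable group $G$ decompose exactly into connected ergodic F{\o}lner sets of bounded size if and only if $G$ is not virtually cyclic.
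\end{abstract}
\maketitle

\section*{Introduction}

A long piece of an orbit in a compact dynamical system carries an empirical measure which is almost invariant, but which may be far from all ergodic measures. In view of the ergodic decomposition, one expects such a piece to split into shorter ones, each resembling an ergodic measure. For the moment, let us fix an open set $U$ containing all ergodic measures and call a piece \emph{ergodic} if its empirical measure belongs to $U$.

Downarowicz and Wi\k{e}cek confirmed this expectation up to a small error \cite[theorems 5.5 and 6.1]{DW}. For an action of a countable amenable group, they cover every orbit by disjoint ergodic tiles of finitely many F{\o}lner shapes, omitting a set of small upper Banach density. They show that for $\Z$, with intervals as tiles, something may have to be omitted \cite[examples 3.1 and 3.2]{DW}. They also note that if $U$ contains a ball of fixed radius around the set of ergodic measures, then the omitted points can be scattered among the tiles, which typically become disconnected \cite[remark 5.6]{DW}. We know of no later strengthening of these results.

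This leaves the question of when the error is really needed. Is it forced by a general neighbourhood $U$? Is it forced by the wish to keep each tile in one piece? Our answer is the following.
\begin{enumerate}
\item[($*$)] \emph{For every $U$, every orbit decomposes without remainder into ergodic F{\o}lner tiles of finitely many shapes. For an infinite, finitely generated group, the tiles can always be chosen connected if and only if the group is not virtually cyclic.}
\end{enumerate}
So the obstruction found in \cite{DW} is purely one-dimensional.

The difficulty with a general $U$ is that the ergodic measures need not form a compact set. As the error decreases, one has to use tiles lying ever closer to the boundary of $U$, and these may tolerate no additional points. We get around this by finding a definite proportion of tiles close to a \emph{single} ergodic measure, chosen before the size of the error, and letting these tiles absorb the whole remainder. To obtain connectedness, we join the absorbing tiles and the remainder by a sparse connected set.

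The compactness argument of \cite{DW} gives no bound on the number of scales needed in a decomposition. When $U$ is the $\rho$-neighbourhood of the ergodic measures, we determine the order of this number in the worst case.
\begin{enumerate}
\item[($**$)] \emph{To decompose all orbits with precision $\varepsilon\le\rho$, it suffices to use $O(\rho^{-2}\log(2/\varepsilon))$ levels of a given congruent sequence of tilings. The constant is absolute and the order cannot be improved.}
\end{enumerate}

Several of our methods have precedents. Elek and Lippner \cite{EL} transferred the ergodic decomposition of a limit measure back to finite graphs, and lemma~\ref{components} is in that spirit. Distributing a remainder among tiles is the method of \cite{DHZ}. The proof of ($**$) is an energy increment argument, as in the regularity lemma for words \cite{APP}. Sparse connected subgraphs, and the role of superlinear growth, are familiar from the measurable setting \cite{Timar,CGMT,BKS}, where null sets may be ignored. We need an exact tiling of the group by connected F{\o}lner sets of bounded size. The tiling theorems of \cite{DHZ,ET} do not assert connectedness, and to our knowledge this auxiliary result is also new.

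The paper has six sections. Section~\ref{s1} fixes the notation. In section~\ref{s2} we prove the exact decomposition (theorem~\ref{exact}) and the bound on the number of levels (theorem~\ref{levels}). Section~\ref{s3} contains three examples marking the limits of our theorems. In section~\ref{s4} we construct connected F{\o}lner tilings (theorem~\ref{conntiling}), and in section~\ref{s5} we use them to characterize the groups which admit connected ergodic decompositions (theorem~\ref{dichotomy}). Section~\ref{s6} contains final remarks.

\section{Actions of countable amenable groups}\label{s1}

\subsection{F{\o}lner sets and tilings.}
Throughout, $G=\{g_1,g_2,\dots\}$ is a countably infinite amenable group with unit $e$. For a nonempty finite set $F\subset G$ we put
\[
\beta(F)=\sum_{j\ge1}2^{-j}\frac{|g_jF\setminus F|}{|F|}\in[0,1].
\]
Thus $(F_n)$ is a F{\o}lner sequence if and only if $\beta(F_n)\to0$, and then $|F_n|\to\infty$. The function $F\mapsto|F|\beta(F)$ is subadditive.

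\begin{definition}
Let $L\subset G$ be finite. A family $\T$ of nonempty subsets of $G$ is \emph{$L$-bounded} if $TT^{-1}\subset L$ for all $T\in\T$. A \emph{tiling} is a partition of $G$ which is $L$-bounded for some finite $L$; equivalently, its \emph{tiles} are right translates of finitely many finite \emph{shapes}. A sequence $(\T_k)$ of tilings is \emph{F{\o}lner} if $\sup_{T\in\T_k}\beta(T)\to0$, and \emph{congruent} if each tile of $\T_{k+1}$ is a union of tiles of $\T_k$. We call $k$ the \emph{level} of the tiles of $\T_k$.
\end{definition}

Every countably infinite amenable group has a congruent F{\o}lner sequence of tilings \cite[theorem 5.2]{DHZ}. In an $L$-bounded tiling the tile containing $g$ lies in $Lg$, which gives the following.

\begin{fact}\label{core}
The tiles of an $L$-bounded tiling which are contained in a finite set $F$ cover the set $F_L=\{g\in F:Lg\subset F\}$. Moreover, $|F_L|/|F|\to1$ as $\beta(F)\to0$.
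\end{fact}

In particular, a set occupying at least a fraction $a$ of each tile of a tiling has lower Banach density at least $a$.

\subsection{Empirical measures.}
Let $G$ act by homeomorphisms on a nonempty compact metric space $X$. On subshifts the action is $(gx)(h)=x(hg)$. We write $\M(X)\supset\M_G(X)\supset\Me$ for the sets of all, invariant and ergodic Borel probability measures. Fix any sequence of continuous functions $f_i:X\to[0,1]$ with dense linear span in $C(X)$. The weak-$\star$ topology is given by the jointly convex metric
\[
d(\mu,\nu)=\sum_{i\ge1}2^{-i}|\mu(f_i)-\nu(f_i)|\le1 .
\]
For $x\in X$, a nonempty finite $F\subset G$ and $\nu\in\M_G(X)$ we put
\[
\mu_{x,F}=\frac1{|F|}\sum_{g\in F}\delta_{gx},\qquad
\Delta(x,F;\nu)=d(\mu_{x,F},\nu)+\beta(F).
\]

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[a)] If $A\subset F$, then $d(\mu_{x,A},\mu_{x,F})\le\frac{|F\setminus A|}{|F|}$ and $\Delta(x,F;\nu)\le\Delta(x,A;\nu)+2\frac{|F\setminus A|}{|F|}$.
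\item[b)] If $F$ is a disjoint union of sets $A_i$, then $\Delta(x,F;\nu)\le\max_i\Delta(x,A_i;\nu)$.
\item[c)] For every function $t:\M_G(X)\to(0,\infty)$ there exist $\theta>0$ and $\mu_1,\dots,\mu_p\in\M_G(X)$ such that, whenever $x\in X$ and $\beta(F)<\theta$, we have $\Delta(x,F;\mu_i)<t(\mu_i)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items a) and b) follow from the convexity of $d$ and the subadditivity of $|F|\beta(F)$. For c), cover the compact set $\M_G(X)$ by finitely many open balls $\mathsf{Ball}(\mu_i,t(\mu_i)/2)$. If $\beta(F_n)\to0$, then all accumulation points of any sequence $\mu_{x_n,F_n}$ are invariant. Hence, for small $\theta$, every $\mu_{x,F}$ with $\beta(F)<\theta$ lies in one of these balls. It remains to require $\theta\le\min_it(\mu_i)/2$.
\end{proof}

We use the ergodic decomposition and the mean ergodic theorem in the following standard form.

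\begin{theorem}\label{met}
For each $\mu\in\M_G(X)$ there is a measurable map $\pi:X\to\Me$, with $\pi(gy)=\pi(y)$ for all $g$ and $\mu$-almost all $y$, such that $\int d(\mu_{y,E_k},\pi(y))\,\mathrm d\mu(y)\to0$ for every F{\o}lner sequence $(E_k)$.
\end{theorem}

\subsection{Cayley graphs.}
If $G$ is finitely generated, we fix an arbitrary finite symmetric generating set $S\not\ni e$, put $\sigma=|S|$, and join each $g$ to $sg$, $s\in S$. Paths, connectedness and components refer to this graph. The ball of radius $r$ around $g$ is $B_rg$, where $B_r$ is the ball around $e$. The number of edges leaving a finite set $F$ is denoted by
\[
\partial(F)=\sum_{s\in S}|sF\setminus F|.
\]
The function $\partial$ is subadditive, and $\beta(F_n)\to0$ if and only if $\partial(F_n)/|F_n|\to0$. A partition of $G$ into connected sets of bounded size is a tiling.

\section{Decomposition of an orbit into ergodic tiles}\label{s2}

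The following definition lets us treat symbolic and general systems together.

\begin{definition}\label{nbhd}
A set $\U$ of pairs $(x,F)$, with $x\in X$ and $F\subset G$ finite and nonempty, is an \emph{ergodic neighbourhood} if for each $\nu\in\Me$ there is $r(\nu)\in(0,1]$ such that
\[
\Delta(x,F;\nu)<r(\nu)\ \Longrightarrow\ (x,F)\in\U .
\]
When $x$ is fixed, we call $F$ \emph{$\U$-ergodic} if $(x,F)\in\U$.
\end{definition}

\begin{remark}\label{cases}
Each open set $U\supset\Me$ in $\M(X)$ defines an ergodic neighbourhood $\{(x,F):\mu_{x,F}\in U\}$. A special case is
\[
\U_\rho=\{(x,F):d(\mu_{x,F},\Me)<\rho\}.
\]
If $X$ is a subshift and $U\supset\Me$ is open in the space of blocks and measures used in \cite{DW}, then $\{(x,F):x|_F\in U\}$ is also an ergodic neighbourhood. Indeed, the frequency in $x|_F$ of a block $C$ with domain $K$ differs from $\mu_{x,F}([C])$ by at most $|F\setminus F_K|/|F|$, so $\Delta(x_n,F_n;\nu)\to0$ implies $x_n|_{F_n}\to\nu$. Finally, an ergodic neighbourhood remains one after adding a condition $\beta(F)<\theta$. Hence ergodic sets can always be required to be as invariant as we wish.
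\end{remark}

The first lemma says that any family of bounded, almost invariant subsets of $F$ reflects the ergodic decomposition of a measure close to $\mu_{x,F}$.

\begin{lemma}\label{components}
Let $\mu\in\M_G(X)$, let $\xi$ be the distribution of $\pi$ under $\mu$, let $V\subset\M(X)$ be open and let $\eta>0$. There is $\theta>0$ such that for every finite $L\subset G$ there is $t>0$ with the following property. If $d(\mu_{x,F},\mu)<t$ and $\T$ is an $L$-bounded family of disjoint sets $T\subset F$ with $\beta(T)<\theta$, then
\[
\sum_{T\in\T:\ \mu_{x,T}\notin V}|T|\le(1-\xi(V)+\eta)|F|.
\]
\end{lemma}

\begin{proof}
We may assume $V\ne\M(X)$. Choose $\alpha>0$ such that the open set $V'=\{\nu:d(\nu,\M(X)\setminus V)>3\alpha\}$ satisfies $\xi(V')>\xi(V)-\eta/2$. Take a F{\o}lner sequence $(E_k)$ and define continuous maps $A_k(y)=\mu_{y,E_k}$. By theorem~\ref{met}, we can fix $k$ with $\int d(A_k,\pi)\,\mathrm d\mu<\alpha\eta/2$. We have
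\[
\frac1{|T|}\sum_{g\in T}A_k(gx)=\frac1{|E_k|}\sum_{h\in E_k}\mu_{x,hT}
\]
and $d(\mu_{x,hT},\mu_{x,T})\le|hT\setminus T|/|T|$. So there is $\theta>0$ such that, for all $x$,
\begin{equation}\label{smooth}
\beta(T)<\theta\ \Longrightarrow\ d\Bigl(\mu_{x,T},\frac1{|T|}\sum_{g\in T}A_k(gx)\Bigr)<\alpha .
\end{equation}

Given $L$, consider the open sets
\[
W_l=\{y\in X:A_l(y)\in V'\text{ and }d(A_l(hy),A_l(y))<\alpha\text{ for all }h\in L\}.
\]
Since $A_l\to\pi$ in measure and both $\pi$ and $\mu$ are invariant, $\liminf_l\mu(W_l)\ge\xi(V')$. Hence we can fix $l$ such that the inequalities
\begin{equation}\label{open}
\mu'(W_l)>\xi(V)-\frac\eta2,\qquad\int d(A_k,A_l)\,\mathrm d\mu'<\frac{\alpha\eta}2
\end{equation}
hold for $\mu'=\mu$. Both are open conditions on $\mu'$, so they hold on some ball $\mathsf{Ball}(\mu,t)$.

Let $x$, $F$, $\T$ be as in the statement. Suppose that $T\in\T$ contains a point $g_0$ with $g_0x\in W_l$, and that the average of $d(A_k(gx),A_l(gx))$ over $g\in T$ is at most $\alpha$. For $g\in T$ we have $gg_0^{-1}\in L$, so $d(A_l(gx),A_l(g_0x))<\alpha$. By \eqref{smooth} and convexity, $d(\mu_{x,T},A_l(g_0x))<3\alpha$, and therefore $\mu_{x,T}\in V$. By \eqref{open} with $\mu'=\mu_{x,F}$, the sets violating the first supposition have total size at most $(1-\xi(V)+\eta/2)|F|$, and those violating the second have total size at most $\eta|F|/2$.
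\end{proof}

In the next lemma it is essential that $\nu$ and $a$ do not depend on $\eta$.

\begin{lemma}\label{absorber}
Let $\U$ be an ergodic neighbourhood and let $\mu\in\M_G(X)$. There exist $\nu\in\Me$ and $a\in(0,1]$ with the following property. For every $\eta>0$ there is $\theta>0$, and then for every finite $L$ there is $t>0$, such that if $d(\mu_{x,F},\mu)<t$ and $\T$ is an $L$-bounded family of disjoint sets $T\subset F$ with $\beta(T)<\theta$, covering at least $(1-\eta)|F|$ points, then
\begin{enumerate}
\item[a)] the $\U$-ergodic members of $\T$ cover at least $(1-3\eta)|F|$ points;
\item[b)] the members of $\T$ with $\Delta(x,T;\nu)<r(\nu)/2$ cover at least $(a-2\eta)|F|$ points.
\end{enumerate}
\end{lemma}

We call the sets in b) \emph{absorbing}. They are, in particular, $\U$-ergodic.

\begin{proof}
Countably many of the balls $V_\nu=\mathsf{Ball}(\nu,r(\nu)/4)$, $\nu\in\Me$, cover $\Me$, so their union has full measure $\xi$. Choose $\nu$ with $a=\xi(V_\nu)>0$. Given $\eta$, choose ergodic measures $\nu_1=\nu,\nu_2,\dots,\nu_p$ such that $V=\bigcup_iV_{\nu_i}$ satisfies $\xi(V)>1-\eta$. Apply lemma~\ref{components} to both $V$ and $V_\nu$, taking $\theta\le\min_ir(\nu_i)/4$. A member $T$ of $\T$ is $\U$-ergodic if $\mu_{x,T}\in V$, and absorbing if $\mu_{x,T}\in V_\nu$. The members failing these conditions have total size at most $2\eta|F|$ and $(1-a+\eta)|F|$, respectively.
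\end{proof}

We can now prove the first main theorem. The tilings in it need not be congruent.

\begin{theorem}\label{exact}
Let $\U$ be an ergodic neighbourhood, $(\T_k)$ a F{\o}lner sequence of tilings, $m\in\N$ and $\varepsilon>0$. There exist $n\ge m$, $\theta_0>0$ and a finite set $L_0\subset G$ such that the following holds for every $x\in X$.
\begin{enumerate}
\item[a)] For every finite $F$ with $\beta(F)<\theta_0$ there are $k\in[m,n]$ and a partition of $F$ into $\U$-ergodic sets $Q$, each containing a $\U$-ergodic tile $T\in\T_k$ with $|Q\setminus T|\le\varepsilon|T|$.
\item[b)] There is an $L_0$-bounded tiling of $G$ by $\U$-ergodic sets $Q$, each containing a $\U$-ergodic tile $T\in\bigcup_{k=m}^n\T_k$ with $|Q\setminus T|\le\varepsilon|T|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\mu\in\M_G(X)$ and take $\nu$, $a$ from lemma~\ref{absorber}. Put $c=\min\{\varepsilon,r(\nu)/4\}$ and $\eta=ac/12$, and let $\theta$ be given by that lemma. Choose $k=k(\mu)\ge m$ such that all $T\in\T_k$ satisfy $\beta(T)<\theta$ and $|T|\ge1/c$. Let $L$ bound $\T_k$ and let $t(\mu)$ be the corresponding $t$. By fact~\ref{core}, after decreasing $t(\mu)$, the tiles of $\T_k$ contained in $F$ cover at least $(1-\eta)|F|$ points whenever $\beta(F)<t(\mu)$.

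Suppose that $\Delta(x,F;\mu)<t(\mu)$ and apply lemma~\ref{absorber} to these tiles. The $\U$-ergodic ones leave at most $3\eta|F|$ points of $F$ uncovered. The absorbing ones cover at least $a|F|/2$ points, so
\[
\sum_{T\text{ absorbing}}\lfloor c|T|\rfloor\ \ge\ \frac c2\cdot\frac a2|F|=3\eta|F| .
\]
Thus we can distribute all uncovered points among the absorbing tiles, giving at most $c|T|$ points to each $T$. By lemma~\ref{basic}~a), each enlarged tile $Q$ satisfies $\Delta(x,Q;\nu)<r(\nu)/2+2c\le r(\nu)$, so it is $\U$-ergodic. Together with the remaining $\U$-ergodic tiles, these sets form a partition of $F$ as in a), with $k=k(\mu)$.

Now apply lemma~\ref{basic}~c) to the function $t$, obtaining $\theta_0$ and $\mu_1,\dots,\mu_p$. Item a) holds with $n=\max_ik(\mu_i)$. For b), fix a tiling whose tiles have $\beta<\theta_0$, let $L_0$ bound it, and apply a) to each of its tiles.
\end{proof}

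\begin{remark}
The tiles $T$ in b) are disjoint and $\U$-ergodic, and their union has lower Banach density at least $1-\varepsilon$. By remark~\ref{cases}, theorem~\ref{exact} therefore contains \cite[theorems 5.5 and 6.1]{DW}. Note that only the shapes of the tiles are prescribed there, whereas here their positions are prescribed as well.
\end{remark}

We pass to the number of levels. The key observation is that a large set which is far from all ergodic measures must differ from its parts.

\begin{lemma}\label{spread}
Let $\T$ be a tiling and let $\gamma>0$. There is $\theta>0$ such that, for every $x\in X$ and every finite union $F$ of tiles of $\T$ with $\beta(F)<\theta$,
\[
d(\mu_{x,F},\Me)<\gamma+\sum_{T\in\T,\ T\subset F}\frac{|T|}{|F|}\,d(\mu_{x,T},\mu_{x,F}).
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some pairs $(x_n,F_n)$ with $\beta(F_n)\to0$ and $\mu_{x_n,F_n}\to\mu\in\M_G(X)$. Put $\kappa=d(\mu,\Me)$ and $u_n(g)=d(\mu_{x_n,T(g)},\mu)$, where $T(g)$ is the tile containing $g$. Then
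\[
\limsup_n\frac1{|F_n|}\sum_{g\in F_n}u_n(g)\le\kappa-\gamma .
\]
As $(F_n)$ is F{\o}lner and $0\le u_n\le1$, the same holds with $u_n(hg)$ in place of $u_n(g)$, for each fixed $h$. Let $L$ bound $\T$ and let $E$ be finite and nonempty. Fact~\ref{core}, applied to $Eg$, and convexity give
\[
d(\mu_{gx_n,E},\mu)=d(\mu_{x_n,Eg},\mu)\le\frac1{|E|}\sum_{h\in E}u_n(hg)+\frac{|E\setminus E_L|}{|E|}.
\]
Averaging over $g\in F_n$ and letting $n\to\infty$, we get
\[
\int d(\mu_{y,E},\mu)\,\mathrm d\mu(y)\le\kappa-\gamma+\frac{|E\setminus E_L|}{|E|}.
\]
Let $E$ run through a F{\o}lner sequence. By theorem~\ref{met}, $\int d(\pi(y),\mu)\,\mathrm d\mu(y)\le\kappa-\gamma$. This is impossible, because each $\pi(y)$ is ergodic.
\end{proof}

\begin{theorem}\label{levels}
Let $(\T_k)$ be a congruent F{\o}lner sequence of tilings, $m\in\N$ and $0<\varepsilon\le\rho\le1$. There exist a finite set $L\subset G$ and a set $J$ of integers $k\ge m$, with
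\[
|J|\le\lceil32\rho^{-2}\rceil\,\lceil\log_2(8/\varepsilon)\rceil,
\]
such that for every $x\in X$ there is an $L$-bounded tiling of $G$ by $\U_\rho$-ergodic sets $Q$, each containing a $\U_\rho$-ergodic tile $T\in\bigcup_{k\in J}\T_k$ with $|Q\setminus T|\le\varepsilon|T|$.
\end{theorem}

\begin{proof}
Put $q=\lceil32\rho^{-2}\rceil$, $s=\lceil\log_2(8/\varepsilon)\rceil$ and $n=qs$. Choose $m\le k_0<k_1<\dots<k_n$ so that the tiles of level $k_0$ have at least $2/\varepsilon$ elements and, for $j\ge1$, the tiles of level $k_j$ are invariant enough for lemma~\ref{spread} with $\T=\T_{k_{j-1}}$ and $\gamma=\rho/4$. Let $J=\{k_1,\dots,k_n\}$ and let $L$ bound $\T_{k_n}$.

Fix $x\in X$ and $P\in\T_{k_n}$. It suffices to partition $P$. Call a tile \emph{good} if it is $\U_{\rho/2}$-ergodic and \emph{bad} otherwise. Pick a point of $P$ uniformly at random, and let $P_j$ be the tile of level $k_{n-j}$ containing it, $0\le j\le n$. By congruency, $P_j$ determines $P_0,\dots,P_{j-1}$, and the measures $M_j=\mu_{x,P_j}$ form a martingale. Put $\Psi(\mu)=\sum_i2^{-i}\mu(f_i)^2\in[0,1]$. For $j<n$, the martingale property and the Cauchy--Schwarz inequality give
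\begin{align*}
\E[\Psi(M_{j+1})-\Psi(M_j)\mid P_j]
&=\E\Bigl[\sum_i2^{-i}\bigl(M_{j+1}(f_i)-M_j(f_i)\bigr)^2\Bigm|P_j\Bigr]\\
&\ge\bigl(\E[d(M_{j+1},M_j)\mid P_j]\bigr)^2 .
\end{align*}
If $P_j$ is bad, the last expression exceeds $\rho^2/16$, by lemma~\ref{spread}. Hence, for $j\le n-q$ and conditionally on $P_j$, the expected number of bad terms among $P_j,\dots,P_{j+q-1}$ is at most $16\rho^{-2}\le q/2$. The conditional probability that all of them are bad is thus at most $1/2$. Using this for $j=0,q,\dots,(s-1)q$, we see that $P_0,\dots,P_{n-1}$ are all bad with probability at most $2^{-s}\le\varepsilon/8$.

Among the good tiles contained in $P$ with levels in $J$, take those maximal with respect to inclusion. They are disjoint and leave at most $\varepsilon|P|/8$ points of $P$ uncovered. For each of them $\lfloor\varepsilon|T|/2\rfloor\ge\varepsilon|T|/4$, so we can distribute the uncovered points giving at most $\varepsilon|T|/2$ to each $T$. By lemma~\ref{basic}~a), this moves each empirical measure by at most $\varepsilon/2\le\rho/2$.
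\end{proof}

\section{Examples}\label{s3}

The first example shows that the bound in theorem~\ref{levels} is optimal up to an absolute constant.

\begin{example}\label{sharp}
Let $G=\Z$ and let $\T_k$ consist of the intervals $[i2^k,(i+1)2^k)$. Fix $m\ge3$ and put $N=2^m$, $\rho=1/(2N)$. By a \emph{grid} we mean a congruent sequence of tilings whose $k$th term is a translate of $\T_k$. The \emph{label} of an interval $I$ in $z\in\{0,1\}^\Z$ is $\frac N{|I|}\sum_{i\in I}z(i)$. Let $X$ consist of all $z$ for which there is a grid such that
\begin{enumerate}
\item every grid interval of level at least $m$ has an integer label;
\item if a grid interval of level larger than $m$ has an odd label, then its two halves have different labels.
\end{enumerate}
The grids form a compact, shift-invariant set, so $X$ is a subshift. In the metric $d$ we take $f_1(z)=z(0)$.

Let $\nu$ be ergodic. By Birkhoff's theorem, for $\nu$-almost every $z$ the labels of the grid intervals containing $0$ converge to $N\nu(f_1)$. By (1) they are eventually constant, and then by (2) they are even. Thus $N\nu(f_1)$ is even, and no interval with an odd label is $\U_\rho$-ergodic.

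Given a finite nonempty set $J$ of levels $k\ge m$, we construct $x\in X$ by assigning labels to the intervals of $(\T_k)$ from the top. All intervals of levels above $\max J$ get the even label $N/2$. An interval of level $k>m$ with label $a$ passes the labels $a-s$ and $a+s$ to its halves, where
\[
s=\begin{cases}(a\bmod2)+1&\text{if }2\le a\le N-2\text{ and }k-1\in J,\\ a\bmod 2&\text{otherwise.}\end{cases}
\]
All labels lie in $[0,N]$. We fill each interval of level $m$ and label $a$ with $a$ ones and $N-a$ zeros. The resulting point $x$ has the assigned labels and belongs to $X$.

Choose a random point in an interval of level $1+\max J$ and follow its labels down to level $m$. Say that the point \emph{survives} as long as they stay in $[2,N-2]$. During that time the label is odd precisely at the levels from $J$. It performs a symmetric random walk whose step below level $k$ has size $|J\cap\{k-1,k\}|$, so at most $2|J|$ steps are nonzero. The function $\varphi(a)=\cos\frac{\pi(a-N/2)}{N-2}$ is positive on $[2,N-2]$, nonpositive at $0,1,N-1,N$, and satisfies
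\[
\tfrac12\bigl(\varphi(a-s)+\varphi(a+s)\bigr)=\varphi(a)\cos\tfrac{\pi s}{N-2}.
\]
So the integral of $\varphi$ over the event of survival, initially $1$, is multiplied by at least $\cos\frac{2\pi}{N-2}$ at each nonzero step. Since $\cos u\ge\exp(-u^2)$ on $[0,\pi/3]$ and $N-2\ge3N/4$, the probability of surviving to the end is at least
\[
\exp\bigl(-8\pi^2|J|/(N-2)^2\bigr)\ge\exp(-600\rho^2|J|).
\]
A point which survives to the end lies in no $\U_\rho$-ergodic tile with level in $J$. If $J$ satisfies the conclusion of theorem~\ref{levels}, such points have density at most $\varepsilon$. Therefore
\[
|J|\ge\tfrac1{600}\,\rho^{-2}\ln(1/\varepsilon).
\]
\end{example}

The other two examples use the sequence $y(n)=\lfloor\sqrt{|n|}\rfloor\bmod2$, $n\in\Z$. Its \emph{runs} (maximal intervals of constancy) are the intervals $[j^2,(j+1)^2)$ and their reflections. Hence an interval of length $n$ meets $O(\sqrt n)$ runs, and in any interval contained in $[-R,R]$ the numbers of zeros and ones differ by $O(\sqrt R)$. We first adapt the idea of \cite[example 3.1]{DW} to all virtually cyclic groups and all generating sets.

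\begin{example}\label{cyclic}
Let $G$ contain an infinite cyclic subgroup $\langle u\rangle$ of finite index $q$, with left coset representatives $a_1=e,a_2,\dots,a_q$. Define $h(a_iu^n)=n$. The map $h:G\to\Z$ is $q$-to-one, and there is $\ell\in\N$ with $|h(sg)-h(g)|\le\ell$ for all $s\in S$, $g\in G$. Let $x=y\circ h$ and let $X\subset\{0,1\}^G$ be its orbit closure.

Consider the clopen set $W=\{z:z(s)\ne z(e)\text{ for some }s\in S\}$. If $gx\in W$, then $h(g)$ lies within $\ell$ of an end of a run. So $|\{v\in B_r:vz\in W\}|=O(\sqrt r)$ uniformly for $z$ in the orbit of $x$, and hence for $z\in X$. Since $|B_r|\ge r$, integration shows that $W$ is null for all invariant measures. Thus every ergodic measure is one of the point masses $\delta_{\mathbf 0}$, $\delta_{\mathbf 1}$ at the constant configurations.

Let $T\ni e$ be finite and connected, and let $I\ni0$ be the smallest interval containing $h(T)$. Then $|T|\le q|I|$, and any $\ell$ consecutive integers in $I$ include a point of $h(T)$. So each symbol occurs in $x|_T$ at least $|I|/(2\ell)-O(\sqrt{|I|})$ times, and its frequency is at least $1/(3\ell q)$ for all but finitely many such $T$. For the remaining ones $\mu_{x,T}\notin\{\delta_{\mathbf0},\delta_{\mathbf1}\}$, as $x$ is not constant. Consequently, for some $\rho>0$, \emph{no finite connected set containing $e$ is $\U_\rho$-ergodic}.
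\end{example}

The last example explains why, in section~\ref{s5}, connected tiles are not required to be close to prescribed shapes.

\begin{example}
Let $G=\Z^2$ with the standard generators, let $x(i,j)=y(i)$ and let $X$ be the orbit closure of $x$. As above, the ergodic measures are $\delta_{\mathbf0}$ and $\delta_{\mathbf1}$. Suppose that a connected set $Q$ contains the origin and a square $T$ of side $n$, with $|Q\setminus T|\le\varepsilon n^2$. Then $T$ lies in the strip $|i|\le\varepsilon n^2+n$, so the frequency of ones in both $x|_T$ and $x|_Q$ is $\frac12+O(\sqrt{\varepsilon+1/n})$. For small $\rho$, $\varepsilon$ and large $n$, neither set is $\U_\rho$-ergodic.
\end{example}

\section{Connected tilings of finitely generated amenable groups}\label{s4}

In this section $G$ is finitely generated, amenable and not virtually cyclic. We use four classical results.

\begin{fact}\label{tools}
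\leavevmode
\begin{enumerate}
\item[a)] A group of linear growth is virtually cyclic \cite{WD}. Hence $\sup_r|B_r|/r=\infty$.
\item[b)] If $Y$ is a function of $n$ independent variables, and changing one of them changes $Y$ by at most $w$, then $\mathbb P(Y\ge\E Y+u)\le\exp(-2u^2/(nw^2))$ for $u>0$ \cite{McD}.
\item[c)] (Lov\'asz local lemma, \cite[chapter 5]{AS}.) Suppose each of finitely many events has probability at most $p$ and is independent of the family of all the others except at most $D$. If $3p(D+1)\le1$, then with positive probability none of them occurs.
\item[d)] A family of finite sets, any $n$ of which have at least $n$ elements in their union for every $n$, has a system of distinct representatives \cite{Hall}.
\end{enumerate}
\end{fact}

\subsection{Sparse connected sets.}

\begin{lemma}\label{steiner}
Let $P$ be finite and connected. Suppose every point of $P$ is joined to a set $C\subset P$ by a path in $P$ of length at most $R$. Then there is a connected set $Y$ with $C\subset Y\subset P$ and $|Y|\le(2R+1)|C|$.
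\end{lemma}

\begin{proof}
Declare two points of $C$ adjacent if they are joined in $P$ by a path of length at most $2R+1$. This graph is connected: follow a path in $P$ and replace each vertex by a point of $C$ nearest to it within $P$. Take a spanning tree and realize each of its edges by a path in $P$ with at most $2R$ interior vertices.
\end{proof}

\begin{lemma}\label{skeleton}
For every $\eta>0$ there is $\delta>0$ with the following property. If $F$ is finite and connected, $\partial(F)\le\delta|F|$, $H\subset F$ and $|H|\le\delta|F|$, then there is a nonempty connected set $Z$ with $H\subset Z\subset F$ and $|Z|\le\eta|F|$.
\end{lemma}

\begin{proof}
By fact~\ref{tools}~a), there is $r$ with $(4r+1)/|B_r|\le\eta/2$. Let $C\subset F$ be a maximal set no two points of which are joined in $F$ by a path of length at most $2r$. Those balls $B_rc$, $c\in C$, which lie in $F$ are pairwise disjoint. Every other $c\in C$ is within distance $r$ of the outer end of an edge leaving $F$. Hence $|C|\le|F|/|B_r|+|B_r|\partial(F)$. Lemma~\ref{steiner}, applied to $C\cup H$ with $R=2r$, gives a connected set of size at most
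\[
(4r+1)\bigl(|B_r|^{-1}+\delta|B_r|+\delta\bigr)|F|,
\]
which is at most $\eta|F|$ for small $\delta$.
\end{proof}

\subsection{Construction of the tiling.}
We need a set which cuts $G$ into bounded components and is sparse in \emph{every} member of a given partition, although these members need not be F{\o}lner sets. We combine the standard clustering by least random label with the local lemma (compare the use of the latter in \cite{Ber}).

\begin{lemma}\label{separator}
For every $\eta>0$ there exist $\ell,M_0\in\N$ with the following property. If $M\ge M_0$ and $\cP$ is a partition of $G$ with $M\le|P|\le M^3$ for all $P\in\cP$, then there is $H\subset G$ such that $|H\cap P|\le\eta|P|$ for all $P\in\cP$, and all components of $G\setminus H$ have at most $\ell$ elements.
\end{lemma}

\begin{proof}
Choose a finite nonempty $E$ with $\partial(E)\le\eta|E|/4$ and put $\ell=|E|$. Give the elements of $G$ independent labels, uniform in $[0,1]$. Let $c(g)$ be the element of $E^{-1}g$ with the least label (ties, which have probability zero, are broken by the enumeration of $G$). Put
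\[
H=\{g:c(sg)\ne c(g)\text{ for some }s\in S\}.
\]
The function $c$ is constant on each component of $G\setminus H$, and $c^{-1}(h)\subset Eh$. So the components have at most $\ell$ elements.

If $c(sg)\ne c(g)$, then the least label on $E^{-1}sg\cup E^{-1}g$ occurs in the symmetric difference of these sets, which has $2|s^{-1}E\setminus E|$ elements. Summing over $s$, we get $\mathbb P(g\in H)\le2\partial(E)/|E|\le\eta/2$.

Let $W=E^{-1}B_1$ and $w=|W|$. Whether $g\in H$ depends only on the labels in $Wg$. So $|H\cap P|$ depends on at most $w|P|$ labels, each of which affects it by at most $w$. By fact~\ref{tools}~b),
\[
\mathbb P\bigl(|H\cap P|>\eta|P|\bigr)\le\exp\bigl(-\eta^2M/(2w^3)\bigr).
\]
This event is independent of the family of analogous events for all $P'$ disjoint from $W^{-1}WP$, that is, for all but at most $w^2M^3$ members of $\cP$. If $M$ exceeds a bound depending only on $\eta$ and $w$, fact~\ref{tools}~c) gives a set $H$ satisfying any finitely many of the required inequalities. These inequalities and the bound on the components are closed conditions on $H\in\{0,1\}^G$, so compactness ends the proof.
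\end{proof}

\begin{theorem}\label{conntiling}
For every $\delta>0$ there is a tiling of $G$ by connected sets $Q$ with $\partial(Q)\le\delta|Q|$.
\end{theorem}

\begin{proof}
Put $\gamma=\delta/(2\sigma+3)$. We first build very large, disjoint, connected F{\o}lner sets whose union has only small complementary components. Then we share out these components evenly.

\emph{Step 1: cells.} The value of $\partial$ on a finite set is the sum of its values on the components. So there are connected sets $D\ni e$ with $\partial(D)/|D|$ arbitrarily small, and hence with $|D|$ arbitrarily large. By lemma~\ref{skeleton}, applied with $\eta=\gamma/8$ to two-point sets $H$, we can choose such a $D$ and $R\in\N$ so that any two points of $D$ are joined in $D$ by a path of length at most $R$, and
\[
\partial(D)\le\gamma|D|,\qquad 8R+2\le\gamma|D|.
\]
Let $C\subset G$ be a maximal set for which the sets $Dc$, $c\in C$, are disjoint. Every $Dg$ meets some $Dc$, so every $g$ is within distance $R$ of some $Dc$. Enumerate $C$, and let the \emph{cell} $V_c$ consist of those $g$ for which $c$ is the first element minimizing the distance from $g$ to $Dc$. The cell contains $Dc$ and all shortest paths from its points to $Dc$. Hence each of its points is joined to $c$, within $V_c$, by a path of length at most $2R$. In particular $|V_c|\le v$, where $v=|B_{2R}|$. Calling two cells adjacent when an edge joins them, we get an infinite connected graph of degree at most $\sigma v$.

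\emph{Step 2: large connected F{\o}lner sets.} Take $\ell$, $M_0$ from lemma~\ref{separator} for $\eta=1/v$, and fix an integer
\[
M\ge\max\{M_0,\ 2\sigma v^2,\ (\sigma\ell)^2/\gamma\}.
\]
In the graph of cells choose a maximal family of disjoint connected sets of $M$ vertices. Each component of the rest has fewer than $M$ vertices, and we attach it to one adjacent member of the family. This yields a partition $\cP$ of $G$ into connected sets $P$, each made of $n_P$ cells, where $M\le n_P\le M+\sigma vM^2$. Thus $M\le|P|\le vn_P\le M^3$.

Let $H$ be given by lemma~\ref{separator}, so that $|H\cap P|\le n_P$. By lemma~\ref{steiner}, the set $(C\cup H)\cap P$ lies in a connected set $Y_P\subset P$ with $|Y_P|\le(4R+1)2n_P\le\gamma n_P|D|$. The set
\[
Z_P=Y_P\cup\bigcup_{c\in C\cap P}Dc
\]
is connected, lies in $P$, and satisfies
\begin{equation}\label{ZP}
|Z_P|\ge n_P|D|\ge M,\qquad\partial(Z_P)\le\sigma|Y_P|+n_P\partial(D)\le(\sigma+1)\gamma|Z_P| .
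\end{equation}

\emph{Step 3: the remainder.} The union $Z$ of all the sets $Z_P$ contains $H$. So every component $K$ of $G\setminus Z$ has $|K|\le\ell$ and $1\le\partial(K)\le\sigma\ell$, and all edges leaving $K$ end in $Z$. Fix $1\le j\le\sigma\ell$ and consider the components with $\partial(K)=j$. Let $b_j(P)$ be the number of edges between them and $Z_P$, and give $P$ exactly $\lceil b_j(P)/j\rceil$ slots. A component may use a slot of $P$ if it is adjacent to $Z_P$. Any $n$ of these components emit $jn$ edges, so together they may use at least $n$ slots. By fact~\ref{tools}~d), they can be assigned distinct slots.

Do this for every $j$, and let $Q_P$ be the union of $Z_P$ and all components assigned to $P$. The sets $Q_P$ are connected, partition $G$, and have at most $(1+\sigma\ell)M^3$ elements. By \eqref{ZP} and the choice of $M$,
\[
\partial(Q_P)\le\partial(Z_P)+\sum_{j=1}^{\sigma\ell}j\Bigl\lceil\frac{b_j(P)}j\Bigr\rceil\le2\partial(Z_P)+(\sigma\ell)^2\le(2\sigma+3)\gamma|Z_P|\le\delta|Q_P|.\qedhere
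\]
\end{proof}

\section{Decomposition of an orbit into connected ergodic tiles}\label{s5}

Until theorem~\ref{dichotomy} we keep the assumptions of section~\ref{s4}. The following lemma supplies the families to which we will apply lemma~\ref{absorber}.

\begin{lemma}\label{cut}
For all $\eta,\theta>0$ there exist a finite $L\subset G$ and $t>0$ with the following property. Every finite connected $F$ with $\beta(F)<t$ contains a nonempty connected set $Z$ such that the components $K$ of $F\setminus Z$ form an $L$-bounded family, and those with $\beta(K)<\theta$ cover at least $(1-\eta)|F|$ points.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1]$ such that $\partial(K)\le\kappa|K|$ implies $\beta(K)<\theta$. Put $\eta'=\eta\kappa/(\sigma+2)$ and take $\delta\le\eta'$ from lemma~\ref{skeleton} for $\eta'$. Fix a tiling whose tiles satisfy $\partial(T)\le\delta|T|/2$, and let $L$ bound it. For small $t$, the condition $\beta(F)<t$ implies that $\partial(F)\le\delta|F|$ and that the tiles contained in $F$ cover at least $(1-\delta/2)|F|$ points. Then the set $H$ of points of $F$ having a neighbour outside their own tile has at most $\delta|F|$ elements. Let $Z\supset H$ be given by lemma~\ref{skeleton}.

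Each component $K$ of $F\setminus Z$ lies in a single tile, so the components form an $L$-bounded family. Moreover,
\[
\sum_K\partial(K)\le\sigma|Z|+\partial(F)\le(\sigma+1)\eta'|F| .
\]
Hence $Z$ and the components with $\partial(K)>\kappa|K|$ together have at most $(\sigma+2)\eta'|F|/\kappa=\eta|F|$ elements.
\end{proof}

\begin{theorem}\label{connfinite}
For every ergodic neighbourhood $\U$ there is $\theta_0>0$ such that, for every $x\in X$, every finite connected set $F$ with $\beta(F)<\theta_0$ has a partition into connected $\U$-ergodic sets.
\end{theorem}

\begin{proof}
Fix $\mu\in\M_G(X)$ and take $\nu$, $a$ from lemma~\ref{absorber}. Put $\eta=ar(\nu)/24$ and let $\theta$ be given by that lemma. Let $L$ be given by lemma~\ref{cut}, and let $t(\mu)$ be the smaller of the numbers $t$ provided by these two lemmas. By lemma~\ref{basic}~c), it suffices to partition a connected set $F$ satisfying $\Delta(x,F;\mu)<t(\mu)$.

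Take $Z\subset F$ from lemma~\ref{cut}, and apply lemma~\ref{absorber} to the family $\T$ of components $K$ of $F\setminus Z$ with $\beta(K)<\theta$. Let $A$ be the union of the absorbing members of $\T$. Then $|A|\ge a|F|/2$ and, by lemma~\ref{basic}~b), $\Delta(x,A;\nu)<r(\nu)/2$.

Our partition consists of the members of $\T$ which are $\U$-ergodic but not absorbing, and of the set $Q$ of all remaining points of $F$. Only $Q$ needs checking. It is the union of $Z$ and some components of $F\setminus Z$. Since $F$ is connected, each of these components is adjacent to the connected set $Z$, so $Q$ is connected. Further, $Q\supset A$ and $|Q\setminus A|\le3\eta|F|$. By lemma~\ref{basic}~a),
\[
\Delta(x,Q;\nu)<\frac{r(\nu)}2+\frac{12\eta}a=r(\nu),
\]
so $Q$ is $\U$-ergodic.
\end{proof}

We arrive at the characterization announced in the introduction.

\begin{theorem}\label{dichotomy}
Let $G$ be an infinite amenable group with a finite symmetric generating set. The following conditions are equivalent.
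\begin{enumerate}
\item $G$ is not virtually cyclic.
\item For every action of $G$ on a compact metric space $X$, every ergodic neighbourhood $\U$ and every $\theta>0$ there is $N\in\N$ such that, for every $x\in X$, the group $G$ has a partition into connected $\U$-ergodic sets $Q$ with $|Q|\le N$ and $\beta(Q)<\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By remark~\ref{cases}, we may include the condition $\beta<\theta$ in $\U$. Take $\theta_0$ from theorem~\ref{connfinite}. By theorem~\ref{conntiling}, $G$ has a tiling by connected sets $F$ with $\beta(F)<\theta_0$. Let $N$ be their maximal size, and apply theorem~\ref{connfinite} to each of them. If $G$ is virtually cyclic, then (2) fails by example~\ref{cyclic}.
\end{proof}

\section{Final remarks}\label{s6}

For a free action on a zero-dimensional space $X$, the decomposition can be made continuous and equivariant. Glasner and Liu \cite{GL} recently proved that all such actions are almost finite. By \cite[theorem 10.2]{Kerr}, this means that for every $\theta_0>0$ there are finite sets $F_i$ with $\beta(F_i)<\theta_0$ and clopen sets $V_i$, $1\le i\le p$, such that the sets $gV_i$, $g\in F_i$, partition $X$. Let $U\supset\Me$ be open in $\M(X)$. By theorem~\ref{exact}~a), if $\theta_0$ is small, each $x\in V_i$ admits a partition of $F_i$ into sets $Q$ with $\mu_{x,Q}\in U$, as invariant as we wish. The same partition works on a neighbourhood of $x$, so $V_i$ splits into finitely many clopen sets $V$, each served by one partition. Thus $X$ itself is a finite disjoint union of clopen towers $\{gV:g\in Q\}$ with $\mu_{x,Q}\in U$ for \emph{all} $x\in V$.

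Finally, we note the scope of the quantitative results. Theorem~\ref{levels} bounds the number of levels, but the levels themselves, like the number $N$ in theorem~\ref{dichotomy}, depend on the action and come from compactness. The lower bound in example~\ref{sharp} concerns tiles of the prescribed tilings; we do not claim it for arbitrary translates of their shapes.

\end{document}
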